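\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator*{\Res}{Res}

\title{Boundary OPE Coefficients from the Worldsheet\\ at Arbitrary Spin and Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We relate the operator product expansion (OPE) coefficients of single trace operators in a large $N$ CFT$_d$ to the worldsheet amplitudes of its string dual in AdS$_{d+1}$, to all orders in the genus expansion. The operators may lie in arbitrary tensor representations of $SO(d)$, may be conserved, and may mix with other single trace operators. We assume that the background admits a one particle irreducible string action with a no-ghost property and with standard analyticity in the dilatation weight. We then show that the boundary two point function is a matrix element of the derivative of the quantum corrected BRST operator with respect to that weight. On the sphere this contains the relation of Ghosh, Sarkar and Verma and fixes its normalization function. We write out the torus correction and also treat extremal couplings at leading order. The normalization agrees with conformal perturbation theory, with the supergravity values of $C_J$ and $C_T$, and with known results for short strings in AdS$_3$.
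\end{abstract}

\section{Introduction}

A conformal field theory is specified by its scaling dimensions and OPE coefficients. When the theory has a weakly coupled string dual, these numbers should be computable from the worldsheet, with the $1/N$ expansion arising as the sum over genera. The best understood case is AdS$_3$ with NS-NS flux, where sphere correlators and their factorization have been studied in detail \cite{KS,MO,GK,GPR,IKT}. In backgrounds with RR flux, planar data have been obtained in a small curvature expansion, both by bootstrap methods \cite{AH} and from closed string field theory \cite{CGSY,ACNZ,CGPS}.

Part of the dictionary does not depend on the background. Aharony and Komargodski \cite{AK}, extending an AdS$_3$ argument of Maldacena and Ooguri \cite{MO}, showed how a scalar single trace term in the boundary OPE arises from the worldsheet OPE. They found a factor $1/\p_\Delta h$, where $h(\Delta)$ is the worldsheet dimension of the exchanged operator, and attributed it to the normalization of the string two point function. Ghosh, Sarkar and Verma \cite{GSV} turned this into an explicit relation between boundary and worldsheet OPE coefficients. They covered two scalars fusing to a symmetric traceless tensor, and two conserved currents fusing to a scalar.

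These derivations are restricted to the sphere, and the extension to higher genus was posed as a problem in \cite{AK}. They also drop descendants and follow one analytic family of worldsheet primaries at a time. The last restriction is a real obstacle at higher genus. An operator with a non-planar anomalous dimension is not described by a primary with $h=2$. Operators of equal planar dimension mix, and the string self energy also couples them to unphysical and pure gauge states.

In this paper we remove these restrictions. Let $\hQ(E)$ be the quantum corrected BRST operator acting on worldsheet states of dilatation weight $E$. Under assumptions (A1)--(A3) of section \ref{sec:assume}, we show that to all orders in the string coupling
\begin{equation}
C^a_{123}=\frac{\bar F^a_{123}}{\sqrt{K_1K_2K_3}}\ ,\qquad
K_i=-\,\omega\bigl(\tilde v_i,\ \p_E\hQ(\Delta_i)\,v_i\bigr).
\label{intro}
\end{equation}
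Here $C^a_{123}$ is the OPE coefficient of unit normalized operators for the tensor structure $a$, and $\bar F^a_{123}$ is the coefficient of that structure in the three string amplitude. The states $v_i$ and $\tilde v_i$ are the corrected vertex operator and its conjugate, and $\omega$ is the BPZ pairing with the volume of the dilatation group removed. The main work is to show that $K_i$ is the boundary two point function and that all unphysical states cancel in the OPE.

We use several existing ideas. The one particle irreducible (1PI) string action is due to Sen \cite{Sen1,Sen2,Review}. Our argument is an AdS counterpart of the flat space treatment of mass renormalization and LSZ reduction in \cite{PRS,Sen1}. The use of string field theory Feynman diagrams as Witten diagrams was developed at tree level in \cite{CGPS}, where it is noted that the 1PI action supplies the loop corrections. The form $K$ is a version of the symplectic form of string field theory \cite{Witten,BEF}. The algebra in section \ref{sec:poles} combines homological perturbation theory with Keldysh's description of the poles of an inverse matrix function \cite{GS}. To our knowledge, the resulting factorization of boundary correlators, and with it \eqref{intro}, has not been derived before at higher genus or for general representations and mixing.

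Section \ref{sec:rev} recalls the sphere relation and the properties of the 1PI action that we need. Section \ref{sec:poles} determines the singular part of the full string propagator between conserved sources. In section \ref{sec:main} we compute a four point function in the two descriptions and obtain \eqref{intro}. Section \ref{sec:ext} treats extremal couplings. Sections \ref{sec:bulk} and \ref{sec:ads3} contain comparisons with known results, and section \ref{sec:disc} lists what remains open. Two calculations are placed in appendices.

As in \cite{GSV}, $\Delta$ denotes a boundary dimension and $h$ the sum of the left and right worldsheet dimensions. The string coupling is $g$, and all statements are about formal power series in $g$. We consider bosonic boundary operators. All sectors of the string run in loops.

\section{Review of the Sphere Relation and the 1PI Action}
\label{sec:rev}

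\subsection{The Relation on the Sphere}

The starting point of \cite{AK,GSV} is a family of worldsheet primaries $\cV_\Delta(x;z,\bar z)$ of boundary dimension $\Delta$, boundary spin $\ell$ and worldsheet dimension $h(\Delta)$. Its two point function contains $D_\ell(\Delta)\,\delta(\Delta-\Delta')$ times the standard conformal structure. The family appears in the worldsheet OPE of two scalars with a coefficient $F_{12\Delta}$. In the boundary OPE limit, a saddle point selects the value $\Delta_0$ with $h(\Delta_0)=2$. For unit normalized boundary operators, the result of \cite{GSV} is
\begin{equation}
C_{12\Delta_0}\ \propto\ \sqrt{\frac{D_\ell(\Delta_0)}{-h'(\Delta_0)}}\;
\frac{I_{12}\,F_{12\Delta_0}}{\sqrt{f(\Delta_1)D_0(\Delta_1)\,f(\Delta_2)D_0(\Delta_2)}}\ .
\label{GSV}
\end{equation}
The omitted constant does not depend on the operators. The factor $I_{12}$ is a ratio of Gamma functions such that $\pi^{d/2}D_\ell I_{12}F_{12\Delta_0}$ is the worldsheet three point coefficient. The function $f$ stands for the ratio of $\delta(0)$ to the volume of the residual conformal Killing group.

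\subsection{The 1PI Action}

We take a closed string background with a 1PI action, expanded about a vacuum that preserves $SO(d+1,1)$. We use the following structure \cite{Sen1,Sen2,Review}.

There are two spaces of level matched worldsheet states, $\widehat{\mathcal H}$ and $\widetilde{\mathcal H}$, and a picture changing map $\cG:\widetilde{\mathcal H}\to\widehat{\mathcal H}$. They differ only in the picture number of Ramond states. In the NS-NS sector and in the bosonic string they coincide and $\cG=1$. The BPZ product with a $c_0^-$ insertion gives a pairing $\Omega(\tilde A,B)$ between the two spaces, which is non-zero when the ghost numbers add up to five.

The kinetic operators on the two spaces are
\begin{equation}
\hQ=Q+\cG\Sigma\ ,\qquad \tQ=Q+\Sigma\,\cG\ ,\qquad \Sigma=g^2\Sigma_1+g^4\Sigma_2+\cdots ,
\end{equation}
where $Q$ is the BRST operator and $\Sigma$ is the 1PI self energy, including the effect of any vacuum shift. They obey
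\begin{equation}
\hQ^2=\tQ^2=0\ ,\qquad \hQ\,\cG=\cG\,\tQ\ ,\qquad
\Omega(\tilde A,\hQ B)=\pm\,\Omega(\tQ\tilde A,B).
\label{alg}
\end{equation}
We choose conventions in which the sign is positive when $\tilde A$ and $B$ both have ghost number two.

A vertex operator is a solution $V\in\widehat{\mathcal H}$ of $\hQ V=0$ at ghost number two. The 1PI cubic vertex $\{V_1V_2V_3\}$ is symmetric and has terms of order $g,g^3,\dots$. It defines a product $[V_1,V_2]\in\widetilde{\mathcal H}$ of ghost number three, with
\begin{equation}
\Omega([V_1,V_2],B)=\{V_1V_2B\}\ ,\qquad
\Omega(\tilde A,\cG[V_1,V_2])=\{V_1V_2\,\cG\tilde A\}.
\label{cubic}
\end{equation}
Gauge invariance implies that the product of two vertex operators is conserved,
\begin{equation}
\tQ\,[V_1,V_2]=0 .
\label{cons}
\end{equation}

The tree level propagator $\cP_0=b_0^+/L_0^+$ satisfies $Q\cP_0+\cP_0Q=1$. The full propagator is $\cP=\cP_0(\hQ\cP_0+\cP_0\hQ)^{-1}$, whose expansion is the Dyson series. The operator in brackets commutes with $\hQ$, so
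\begin{equation}
\hQ\,\cP+\cP\,\hQ=1 .
\label{homotopy}
\end{equation}

Tree diagrams of the 1PI action give the full sum over genera. The AdS/CFT dictionary identifies vertex operators, modulo exact ones, with single trace operators, and identifies amplitudes with connected correlators:
\begin{align}
\langle\cO_1\cO_2\cO_3\rangle&=-\{V_1V_2V_3\},\label{3pt}\\
\langle\cO_1\cO_2\cO_3\cO_4\rangle_c&=\Omega\bigl([V_3,V_4],\cP\,\cG[V_1,V_2]\bigr)+(t)+(u)-\{V_1V_2V_3V_4\}.\label{4pt}
\end{align}
Here $(t)$ and $(u)$ are the crossed exchange diagrams. These rules contain no diagram for the two point function, which we have to derive.

Only \eqref{alg}--\eqref{4pt} will be used in the general argument. We may therefore also take $Q$ to be the kinetic operator about a classical solution of string field theory, which is how RR flux is included in \cite{CGSY,ACNZ,CGPS}.

\section{General Structure of the Single String Poles}
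\label{sec:poles}

\subsection{States of Definite Dilatation Weight}
\label{sec:assume}

Instead of decomposing the worldsheet states into principal series representations, we diagonalize only the dilatation. This puts all spins, and primaries as well as descendants, on the same footing.

The dilatation translates the Euclidean global time $\tau$ of AdS. We write a string field as a function of the zero mode of $\tau$, with values in a space of states that are normalizable in the remaining directions. The pairing is then
\begin{equation}
\Omega(\tilde A,B)=\int d\tau\ \omega\bigl(\tilde A(\tau),B(\tau)\bigr).
\end{equation}
Since the kinetic operators commute with dilatations, we can define
\begin{equation}
\hQ\,(e^{-E\tau}a)=e^{-E\tau}\,\hQ(E)a\ ,\qquad
\tQ\,(e^{E\tau}\tilde a)=e^{E\tau}\,\tQ(E)\tilde a\ ,
\end{equation}
and similarly $\cP(E)$. The identities \eqref{alg} and \eqref{homotopy} hold at each $E$, with $\omega$ in place of $\Omega$.

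An operator of dimension $\Delta$ at the origin corresponds to a solution $V=e^{-\Delta\tau}v$. Other insertion points are reached with the translation charges. An operator at infinity corresponds to $\cG\tilde V$, where $\tilde V=e^{\Delta\tau}\tilde v$ and $\tQ\tilde V=0$. The two sources in the exchange diagram have the transforms
\begin{equation}
\psi(E)=\int d\tau\,e^{E\tau}\,\cG[V_1,V_2]\ ,\qquad
\tilde\psi(E)=\int d\tau\,e^{-E\tau}\,[V_3,V_4].
\label{sources}
\end{equation}
By \eqref{alg} and \eqref{cons}, they satisfy $\hQ(E)\psi=0$ and $\tQ(E)\tilde\psi=0$. As in \cite{AK,GSV}, integrals involving non-normalizable operators are defined by analytic continuation where necessary.

We now fix a representation of $SO(d)$ and a set of internal charges, and project all states onto this sector. Let $E_0>0$ be the planar dimension of one or more single trace operators in it. We call this set of operators a level, and make three assumptions about it.

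\begin{itemize}
\item[(A1)] \emph{Isolation and analyticity.} At $g=0$, the point $E_0$ is isolated in the spectrum of the sector and is not the dimension of a multi trace operator. At each order in $g$, the operators $\hQ(E),\tQ(E)$ and the sources \eqref{sources} continue holomorphically to a neighbourhood of $E_0$, and $\cP_0(E)$ continues meromorphically. The last three terms of \eqref{4pt} give no singularity at $E_0$ in the transform \eqref{transform} below.

\item[(A2)] \emph{No-ghost property.} On both spaces, the cohomology of the tree level operator $Q_0\equiv Q(E_0)$ is finite dimensional and lies at ghost numbers two and three. The pairing $\omega$ between the two cohomologies is non-degenerate.

\item[(A3)] \emph{No planar logarithms.} Let $e_A$ and $\tilde e_A$ represent bases of the two cohomologies at ghost number two. Then
\begin{equation}
K^{(0)}_{AB}=-\,\omega\bigl(\tilde e_A,\p_EQ(E_0)\,e_B\bigr)
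\end{equation}
is an invertible square matrix.
\end{itemize}
Conditions (A2) and (A3), and the analyticity of the kinetic operators, are also assumed at the levels of the external operators.

Assumption (A1) takes the place of the analyticity in $\Delta$ and the omission of multi trace terms in \cite{AK,GSV}. It says that a diagram which cannot be divided by cutting one string has only multi string singularities. For tree level Witten diagrams this is a standard fact \cite{HKPS}. Assumption (A2) is the property of BRST cohomology that holds in flat space at non-zero momentum.

To interpret (A3), suppose that $K^{(0)}$ annihilates a state $e$. By (A2), $\p_EQ\,e=-Q_0e'$ for some $e'$. Then $e^{-E_0\tau}(\tau e-e')$ is a solution, and it is a logarithmic partner of $e^{-E_0\tau}e$. A unitary boundary theory has no such partners.

We do not assume that the physical states belong to analytic families of primaries. Nor do we need the conditions $h'<0$ and $h''<0$ of the saddle point analysis. Any number of unphysical states may be on shell at $E_0$.

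\subsection{Reduction to a Finite Matrix}

Set $\e=E-E_0$, and leave aside the overall factor of $g$ in each cubic vertex. We call a quantity \emph{regular} if it is a power series in $\e$ and $g^2$. The \emph{order} of a term is its total degree in these two variables. More generally, we shall meet series in $g^2$ whose coefficients have poles of finite order in $\e$. The symbol $\simeq$ means equality up to regular terms.

First, any $Q_0$-closed state $s$ of ghost number three can be completed to a regular $\hQ$-closed state. Suppose that $\hQ s$ starts at order $n\geq1$. Since $\hQ^2=0$, its leading term is $Q_0$-closed. This term has ghost number four, so by (A2) it equals $Q_0y$ for some $y$ of order $n$. Replacing $s$ by $s-y$ raises the order of $\hQ s$, and we iterate. Let $s_\alpha$ be the completions of a basis of the cohomology at ghost number three.

Second, any regular $\hQ$-closed state $\psi$ of ghost number three has the form
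\begin{equation}
\psi=s_\alpha f_\alpha+\hQ\chi ,
\label{decomp}
\end{equation}
where the numbers $f_\alpha$ and the state $\chi$ are regular and start at an order no lower than that of $\psi$. Indeed, the leading term of $\psi$ is $Q_0$-closed. It is therefore the leading term of an expression of the form \eqref{decomp}. Subtracting this expression leaves a $\hQ$-closed state of higher order, and again we iterate.

Now apply \eqref{decomp} to $\hQ e_A$, which is closed and has no term of order zero. This gives $\hQ e_A=s_\alpha m_{\alpha A}+\hQ\chi_A$. Put $u_A=e_A-\chi_A$, and repeat the construction in the other space. We obtain regular states with
\begin{equation}
\hQ u_A=s_\alpha m_{\alpha A}\ ,\qquad \tQ\tilde u_A=\tilde m_{A\alpha}\tilde s_\alpha\ ,
\label{offshell}
\end{equation}
which reduce to $e_A$ and $\tilde e_A$ at $\e=g=0$. They replace the off-shell primaries of \cite{AK,GSV}.

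Define $N_{A\alpha}=\omega(\tilde u_A,s_\alpha)$ and $\tilde N_{\alpha B}=\omega(\tilde s_\alpha,u_B)$. Their terms of order zero are the pairings in (A2), so both matrices have regular inverses. Using \eqref{alg}, the matrix
\begin{equation}
M_{AB}(\e)\equiv\omega(\tilde u_A,\hQ u_B)
\end{equation}
can be written in two ways,
\begin{equation}
M=Nm=\tilde m\tilde N .
\label{twoways}
\end{equation}
At first order the corrections to $u$ and $\tilde u$ drop out of $M$, because $e$ and $\tilde e$ are $Q_0$-closed. Hence
\begin{equation}
M_{AB}=-\e\,K^{(0)}_{AB}+g^2\,\omega(\tilde e_A,\cG\Sigma_1e_B)+O(\e^2,\e g^2,g^4).
\label{Mfirst}
\end{equation}
By (A3), $M$ is invertible as a series in $g^2$ with poles in $\e$, and so is $m$.

We can now evaluate the exchange diagram. Write the source $\psi$ as in \eqref{decomp} and set
\[
\phi=u_A\,(m^{-1}f)_A+\chi ,
\]
so that $\hQ\phi=\psi$. Equation \eqref{homotopy} gives $\cP\psi=\phi-\hQ\cP\phi$. The last term has zero pairing with the closed state $\tilde\psi$. Therefore
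\begin{equation}
\omega(\tilde\psi,\cP\psi)=\omega(\tilde\psi,\phi)\simeq\tilde X\,m^{-1}f\ ,\qquad
\tilde X_A\equiv\omega(\tilde\psi,u_A).
\end{equation}
To eliminate $f$, define $X_A\equiv\omega(\tilde u_A,\psi)$. From \eqref{decomp} and \eqref{offshell} we have $X=Nf+\tilde m\,y$, where $y_\alpha=\omega(\tilde s_\alpha,\chi)$ is regular. Then \eqref{twoways} gives
\[
M^{-1}X=m^{-1}f+\tilde N^{-1}y\simeq m^{-1}f .
\]
We conclude that
\begin{equation}
\omega(\tilde\psi,\cP\psi)\ \simeq\ \tilde X(\e)\,M(\e)^{-1}X(\e).
\label{reduction}
\end{equation}
The left hand side includes every worldsheet state, and in particular all Virasoro descendants and ghost excitations. The matrix on the right has one row for each physical state.

\subsection{Corrected Vertex Operators and the Residue}

Write $M=\sum_nM_n\e^n$. In appendix \ref{app:normal} we show that the equations
\begin{equation}
\sum_nM_n\gamma^n=0\ ,\qquad \sum_n\tilde\gamma^nM_n=0
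\label{gamma}
\end{equation}
have unique matrix solutions $\gamma,\tilde\gamma=O(g^2)$. We also show that the matrix
\begin{equation}
K=-\sum_{n\geq1}\sum_{j=0}^{n-1}\tilde\gamma^{\,j}M_n\gamma^{\,n-1-j}=K^{(0)}+O(g^2)
\label{Kmatrix}
\end{equation}
satisfies $K\gamma=\tilde\gamma K$, and that for some regular $H$
\begin{equation}
M=K(\gamma-\e)+(\tilde\gamma-\e)H(\e)(\gamma-\e)\ ,\qquad
M^{-1}\simeq(\gamma-\e)^{-1}K^{-1}.
\label{normal}
\end{equation}

Regard $u$ as a row and $\tilde u$ as a column, and define
\begin{equation}
V=\Res_{\e=0}\ e^{-E\tau}\,u(\e)\,(\e-\gamma)^{-1}\ ,\qquad
\tilde V=\Res_{\e=0}\ e^{E\tau}\,(\e-\tilde\gamma)^{-1}\,\tilde u(\e),
\label{onshell}
\end{equation}
with the inverses expanded in $g^2$. Only finitely many Taylor coefficients of $u$ and $\tilde u$ enter at each order. By \eqref{offshell} and \eqref{twoways}, $\hQ V$ is the residue of $e^{-E\tau}sN^{-1}M(\e-\gamma)^{-1}$, which is regular by \eqref{normal}. Thus $\hQ V_A=0$, and in the same way $\tQ\tilde V_A=0$. These are the corrected vertex operators. They satisfy
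\begin{equation}
V(\tau+t)=V(\tau)\,e^{-t(E_0+\gamma)},
\end{equation}
so $\gamma$ is the matrix of anomalous dimensions.

We may replace $\tilde X(\e)$ in \eqref{reduction} by $\sum_n\tilde X_n\gamma^n$, since the difference has a right factor $\gamma-\e$ which cancels the pole. Because $(\gamma-\e)^{-1}K^{-1}=K^{-1}(\tilde\gamma-\e)^{-1}$, we may likewise replace $X(\e)$ by $\sum_n\tilde\gamma^nX_n$. By \eqref{sources}, \eqref{onshell} and \eqref{cubic}, these two sums are on-shell cubic vertices:
\[
\Bigl(\sum_n\tilde X_n\gamma^n\Bigr)_A=\{V_3V_4V_A\}\ ,\qquad
\Bigl(\sum_n\tilde\gamma^nX_n\Bigr)_B=\{V_1V_2\,\cG\tilde V_B\}.
\]
The singular part of the exchange diagram is therefore
\begin{equation}
\omega(\tilde\psi,\cP\psi)\ \simeq\ \sum_{A,B}\{V_3V_4V_A\}\,
\bigl[(E_0+\gamma-E)^{-1}K^{-1}\bigr]_{AB}\,\{V_1V_2\,\cG\tilde V_B\}.
\label{factor}
\end{equation}

The matrix $K$ has a simple form on eigenvectors. Suppose that $\gamma c=\delta\,c$ and $\tilde c\,\tilde\gamma=\delta'\,\tilde c$. If $\delta\neq\delta'$, the identity $K\gamma=\tilde\gamma K$ gives $\tilde cKc=0$. If $\delta=\delta'$, then \eqref{normal} gives $\tilde cKc=-\tilde c\,M'(\delta)\,c$. The states $v=u(\delta)c$ and $\tilde v=\tilde c\,\tilde u(\delta)$ are closed at $\Delta=E_0+\delta$. The terms of $M'$ in which the derivative acts on $u$ or $\tilde u$ therefore vanish, and
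\begin{equation}
K(\tilde V,V)\equiv\tilde cKc=-\,\omega\bigl(\tilde v,\p_E\hQ(\Delta)\,v\bigr).
\label{Kform}
\end{equation}

\section{Relation between Boundary OPE Coefficients and Worldsheet Amplitudes}
\label{sec:main}

We now compute the same four point function in the two descriptions. The four operators may have any spin. We take generic points with $|x_1|,|x_2|<|x_3|,|x_4|$, and let $\mathbf D$ be the boundary dilatation operator. The OPE limit is the large $t$ limit of $\cA(t)$, where
\begin{equation}
\cA(t)=\langle\cO_4\cO_3|\,e^{-t\mathbf D}\,|\cO_1\cO_2\rangle\ ,\qquad
\widehat\cA(E)=\int_0^\infty dt\ e^{Et}\cA(t).
\label{transform}
\end{equation}
The projection onto the chosen sector is understood.

\subsection{Boundary CFT Calculation}

Let $\Pi$ project onto the states whose dimension tends to $E_0$ as $g\to0$. Inserting a complete set of states and using the isolation of the level, we find
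\begin{equation}
\widehat\cA(E)\ \simeq\ \langle\cO_4\cO_3|\,(\mathbf D-E)^{-1}\,\Pi\,|\cO_1\cO_2\rangle .
\label{bdy}
\end{equation}
The disconnected part of the correlator contains only the identity and double trace dimensions, so it does not contribute.

We shall need (A1) for enough external pairs that the states $\Pi|\cO_1\cO_2\rangle$ span the level, and similarly for the bras. Pairs made of the stress tensor and an operator $\cO$ of the level suffice. Indeed, $\mathbf D|\cO\rangle$ is an integral of $T_{\mu\nu}(x)\cO(0)|0\rangle$ over a sphere, and $\mathbf D$ is invertible on the level.

\subsection{Worldsheet Calculation}

The factor $e^{-t\mathbf D}$ shifts $\tau\to\tau+t$ in the source $\cG[V_1,V_2]$. The Fourier transform in $t$ of the first term of \eqref{4pt}, taken over the whole line at imaginary $E$, is thus $\omega(\tilde\psi(E),\cP(E)\psi(E))$. The part with $t<0$ is holomorphic for $\mathrm{Re}\,E>0$. The other terms of \eqref{4pt} are regular at $E_0$ by (A1).

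Let $|\cO_A\rangle$ and $\langle\tilde\cO_B|$ be the boundary states dual to $V_A$ and $\cG\tilde V_B$. Equations \eqref{factor} and \eqref{3pt} give
\begin{equation}
\widehat\cA(E)\ \simeq\ \sum_{A,B}\langle\cO_4\cO_3|\cO_A\rangle\,
\bigl[(E_0+\gamma-E)^{-1}K^{-1}\bigr]_{AB}\,\langle\tilde\cO_B|\cO_1\cO_2\rangle .
\label{ws}
\end{equation}
Expand \eqref{bdy} and \eqref{ws} in $g$ and compare the coefficients of $1/\e$. Since the external pairs span the level,
\begin{equation}
\Pi=\sum_{A,B}|\cO_A\rangle\,(K^{-1})_{AB}\,\langle\tilde\cO_B| .
\end{equation}
Acting on the linearly independent states $|\cO_C\rangle$, we obtain
\begin{equation}
\boxed{\ \langle\tilde\cO_A|\cO_B\rangle=K_{AB}\ ,\qquad
\mathbf D\,|\cO_B\rangle=\sum_A|\cO_A\rangle\,(E_0+\gamma)_{AB}\ }
\label{main1}
\end{equation}
with $\gamma$ and $K$ given by \eqref{gamma} and \eqref{Kmatrix}.

In a unitary theory $\mathbf D$ is Hermitian, and degenerate perturbation theory diagonalizes it order by order. Take three primary eigenoperators, in any representations of $SO(d)$. Conformal invariance of the cubic vertex gives
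\begin{equation}
-\{V_1(x_1)V_2(x_2)V_3(x_3)\}=\sum_a\bar F^a_{123}\,T_a(x_1,x_2,x_3),
\end{equation}
where the $T_a$ are a basis of three point structures. Choose $\tilde V_i$ so that $\cG\tilde V_i$ is the radial conjugate of $V_i$, with a polarization of unit norm. By \eqref{main1} and \eqref{Kform}, the unit normalized operator is dual to $V_i/\sqrt{K_i}$. Hence
\begin{equation}
\boxed{\ C^a_{123}=\frac{\bar F^a_{123}}{\sqrt{K_1K_2K_3}}\ ,\qquad
K_i=-\,\omega\bigl(\tilde v_i,\p_E\hQ(\Delta_i)\,v_i\bigr)\ }
\label{main2}
\end{equation}
Equations \eqref{main1} and \eqref{main2} are our main result. They hold at every order in $g$ and contain no undetermined function or constant.

\subsection{Invariance Properties and Descendants}

The form \eqref{Kform} is gauge invariant. Differentiating $\hQ^2=0$ shows that $\p_E\hQ$ anticommutes with $\hQ$, so an exact term in $v$ or $\tilde v$ does not contribute.

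It is also independent of the local coordinates and picture changing locations used to define the 1PI action. A change in these data is a field redefinition, which preserves the on-shell amplitudes and conjugates the kinetic operator \cite{Sen1,Sen2}. Thus $v\to Uv$ and $\hQ\to U\hQ U^{-1}$ for some $U(E)$, while $\tilde v$ transforms so as to preserve $\omega$. Every term in \eqref{Kform} containing $\p_EU$ has $\hQ$ acting on a closed state, and vanishes.

Finally, $K$ is conformally invariant. Let $Y$ be a conformal generator that raises the weight by $w$, so that $\hQ(E+w)Y(E)=Y(E)\hQ(E)$. Differentiate this identity and evaluate it between closed states. The terms containing $\p_EY$ vanish, and we are left with
\[
\omega\bigl(\tilde v,\p_E\hQ(\Delta+w)\,Yv\bigr)=\omega\bigl(\tilde v,Y\,\p_E\hQ(\Delta)\,v\bigr).
\]
The invariance of $\Omega$ then gives $K(\tilde V,YV)=-K(Y\tilde V,V)$. The values of $K$ on descendants are therefore those dictated by the conformal algebra. At each level $\Delta+n$ where (A1)--(A3) hold, the descendants of a primary contribute to \eqref{ws} exactly the $n$th term in the radial expansion of its conformal block.

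\subsection{The Sphere and the Torus}

To compare with \eqref{GSV}, consider the bosonic string on the sphere. Suppose that $v=c\bar c\,\cV_\Delta$ belongs to a family of level matched primaries, for which
\[
Q(E)\,c\bar c\,\cV_E=\bigl(h(E)-2\bigr)\,c_0^+\,c\bar c\,\cV_E\ ,\qquad c_0^+=\tfrac12(c_0+\bar c_0).
\]
Differentiating at $E=\Delta$ and pairing with the closed state $\tilde v$ gives
\begin{equation}
K^{(0)}=-h'(\Delta)\,\cD(\Delta)\ ,\qquad \cD\equiv\omega(\tilde v,c_0^+v).
\label{Ksphere}
\end{equation}
The full worldsheet two point function contains $\cD\int d\tau\,e^{(E'-E)\tau}$. Up to a universal constant, $\cD$ is thus the coefficient $D$ of the delta function. It follows that $f(\Delta)\propto-h'(\Delta)$ for every such family, as anticipated for scalars in \cite{AK}.

For general representations, the worldsheet OPE has one coefficient $F^b_{123}$ for each three point structure of $\cO_1$, $\cO_2$ and the shadow of $\cO_3$. Integrating structure $b$ against the two point structure of $\cO_3$ gives $\sum_aS^a{}_bT_a$, where $S$ is the kinematical shadow matrix \cite{KKS}. So $\bar F^a\propto g\,D_3\sum_bS^a{}_bF^b$, and \eqref{main2} becomes
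\begin{equation}
C^a_{123}\ \propto\ g\,\sqrt{\frac{D_3}{-h_3'}}\ \frac{\sum_bS^a{}_b\,F^b_{123}}{\sqrt{h_1'D_1\,h_2'D_2}}+O(g^3).
\end{equation}
For two scalars and a symmetric traceless tensor, $S=\pi^{d/2}I_{12}$ and we recover \eqref{GSV}.

At the next order, \eqref{Mfirst} and \eqref{gamma} give $\gamma=g^2\gamma_1+O(g^4)$, with
\begin{equation}
\gamma_1=(K^{(0)})^{-1}\,\omega(\tilde e,\cG\Sigma_1e).
\label{gamma1}
\end{equation}
Consider a level with a single operator. Write $v=e+g^2v_{(1)}+\cdots$, and similarly for $\tilde v$. The correction solves
\[
Q_0\,v_{(1)}=-(\cG\Sigma_1+\gamma_1\p_EQ)\,e ,
\]
for which \eqref{gamma1} is the solvability condition. Expanding \eqref{Kform} as $K^{(0)}+g^2K^{(1)}+\cdots$, we find
\begin{equation}
K^{(1)}=-\omega\bigl(\tilde e,\bigl[\p_E(\cG\Sigma_1)+\gamma_1\p_E^2Q\bigr]e\bigr)
-\omega\bigl(\tilde v_{(1)},\p_EQ\,e\bigr)-\omega\bigl(\tilde e,\p_EQ\,v_{(1)}\bigr),
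\end{equation}
with all operators evaluated at $E_0$.

Place the three operators at $0$, at a unit vector and at $\infty$, where the $T_a$ can be chosen independent of the dimensions. Then $\bar F^a=g\bar F^a_{(0)}+g^3\bar F^a_{(1)}+\cdots$. The term $\bar F^a_{(1)}$ contains the genus one 1PI vertex of the uncorrected operators. It also contains three sphere vertices, in each of which one operator is replaced by its correction $e^{-E_0\tau}(v_{(1)}-\gamma_1\tau e)$, moved to its insertion point. The OPE coefficient through this order is
\begin{equation}
C^a_{123}=\frac{g}{\sqrt{K^{(0)}_1K^{(0)}_2K^{(0)}_3}}
\left[\bar F^a_{(0)}+g^2\left(\bar F^a_{(1)}-\frac12\,\bar F^a_{(0)}\sum_{i=1}^3\frac{K_i^{(1)}}{K_i^{(0)}}\right)+O(g^4)\right].
\label{torus}
\end{equation}

\section{Generalization to Extremal Couplings}
\label{sec:ext}

Assumption (A1) fails when a single trace dimension coincides with a double trace dimension, $E_0=\Delta_1+\Delta_2+n$. In bulk field theory, a non-zero cubic coupling of this type is known to mix the two operators \cite{CM}. Equation \eqref{reduction} gives the worldsheet expression for this mixing at leading order.

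Suppose that the level contains exactly two primaries with the given quantum numbers: a single trace operator with vertex operator $V$, and a double trace operator built from $\cO_1$ and $\cO_2$. Take $\langle\cO_4\cO_3|$ to be the conjugate of $|\cO_1\cO_2\rangle$.

The terms of degree $n$ in the Taylor expansion of $\cG[V_1(x_1),V_2(x_2)]$ about the origin are proportional to $e^{-E_0\tau}$. We take the linear combination of them that corresponds to the unit normalized double trace primary, and write it as $g\,e^{-E_0\tau}\sigma$. The conjugate source similarly defines $\tilde\sigma$. In place of (A1), we assume that these terms produce the only singularities of the sources at $E_0$,
\[
\psi\simeq\frac{g\,\sigma}{E_0-E}\ ,\qquad \tilde\psi\simeq\frac{g\,\tilde\sigma}{E_0-E}\ .
\]
We also assume that the other sphere diagrams have at most double poles, as contact and crossed Witten diagrams generically do. The conditions on $Q(E)$ and $\cP_0(E)$ are unchanged.

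The states $\e\psi$ and $\e\tilde\psi$ are regular and closed, so \eqref{reduction} applies to them at tree level. At order $g^2$ it gives
\begin{equation}
\widehat\cA(E)=\frac{g^2\mu^2}{(E_0-E)^3}+O(\e^{-2})\ ,\qquad
\mu^2=\frac{\omega(\tilde\sigma,v)\ \omega(\tilde v,\sigma)}{K^{(0)}}\ .
\label{triple}
\end{equation}
Each factor in the numerator is a sphere three point amplitude with the dilatation volume removed.

In the boundary theory, $\mathbf D=E_0+g\mathbf D_1+\cdots$ on the two primaries. By large $N$ counting, $\mathbf D_1$ changes the number of traces by one, so it is an off-diagonal Hermitian $2\times2$ matrix. The only triple pole of \eqref{bdy} at order $g^2$ has coefficient $g^2\mathbf D_1^2$. Comparing with \eqref{triple}, we obtain
\begin{equation}
\Delta_\pm=E_0\pm g\mu+O(g^2).
\end{equation}
If $\mu\neq0$, the eigenstates are equal mixtures of the two operators. Each then appears in $\cO_1\times\cO_2$ with half of the generalized free squared OPE coefficient, up to corrections of order $g$.

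\section{Relationship with Marginal Couplings and Bulk Fields}
\label{sec:bulk}

The identification of $K$ with the two point function can be checked without using a four point function. Deform the boundary action by $\lambda\int d^dx\,\cO_\varphi$, with $\cO_\varphi$ marginal. To first order this shifts the string background by $\Phi=-\lambda\int d^dx\,V_\varphi(x)$, and the kinetic operator by $\delta\hQ=\cG[\Phi,\cdot\,]$. For a non-degenerate scalar operator, \eqref{cubic} and \eqref{3pt} give
\[
\Omega(\tilde V,\delta\hQ\,V)=\lambda\,\bar F_{\cO\cO\varphi}\int\frac{d^dx}{|x|^d}
=\lambda\,\mathrm{Vol}(S^{d-1})\,\bar F_{\cO\cO\varphi}\int d\log|x| .
\]
The last integral is the dilatation volume, which is removed in passing from $\Omega$ to $\omega$. Varying $\hQ(\Delta)v=0$ and pairing with $\tilde v$ gives $K\,\delta\Delta=\omega(\tilde v,\delta\hQ\,v)$. Therefore
\begin{equation}
\frac{\p\Delta}{\p\lambda}=\mathrm{Vol}(S^{d-1})\,\frac{\bar F_{\cO\cO\varphi}}{K}\ .
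\end{equation}
This is the standard formula of conformal perturbation theory \cite{Cardy} precisely when $K$ is the two point function. The check holds at every genus and includes the numerical coefficient.

Next we take the field theory limit, with unit AdS radius and Poincar\'e coordinates $(x_0,x)$. Consider a canonically normalized tensor field whose Young diagram $\rho$ has rows $\ell_1\geq\dots\geq\ell_p$, with $p\leq d/2$. In an orthonormal frame, the modes sourced at infinity and at the origin are
\[
\tilde V_E=x_0^E\,\xi^*\ ,\qquad V_E=\Bigl(\frac{x_0}{x_0^2+x^2}\Bigr)^E\rho(J)\,\xi\ .
\]
Here $\xi$ is a traceless boundary polarization of unit norm, and $J$ is the reflection along the vector $(x_0,x)$. These modes are transverse and traceless. The kinetic operator acts on them with eigenvalue $\Delta(\Delta-d)-E(E-d)$, which plays the role of $h-2$. Their reduced pairing is computed in appendix \ref{app:int}. For $\Delta>d/2$, equation \eqref{Ksphere} gives
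\begin{equation}
K^{(0)}=(2\Delta-d)\,\cD_\rho(\Delta)\ ,\qquad
\cD_\rho(\Delta)=\frac{\pi^{d/2}\,\Gamma(\Delta-\frac d2)}{\Gamma(\Delta)}\prod_{i=1}^p\frac{\Delta-i}{\Delta+\ell_i-i}\ .
\label{Drho}
\end{equation}
Together with \eqref{main2}, this converts a cubic Witten integral of such fields into an OPE coefficient. For a single row,
\[
\frac1{K^{(0)}}=\frac{(\ell+\Delta-1)\,\Gamma(\Delta)}{2\pi^{d/2}(\Delta-1)\,\Gamma(\Delta+1-\frac d2)}\ ,
\]
which is the constant $C_{\Delta,\ell}$ of \cite{CGP}. We thus recover the factor $\sqrt{C_{\Delta_1}C_{\Delta_2}C_{\Delta_3,\ell}}$ in the relation between OPE coefficients and cubic couplings quoted in \cite{GSV}.

Gauge fields need no separate treatment. The same integral shows that $\int d^dx\,V_\Delta=x_0^{d-\Delta}\cD_\rho\,\xi$. A unit boundary source therefore corresponds to $V_\Delta/\cD_\rho$, and the dual operator has two point coefficient $(2\Delta-d)/\cD_\rho$. For $(\Delta,\ell)=(d-1,1)$ and $(d,2)$, with $d>2$, this gives
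\begin{equation}
C_J=\frac{(d-2)\,\Gamma(d)}{2\pi^{d/2}\,\Gamma(\frac d2)}\ ,\qquad
C_T=\frac{d+1}{d-1}\,\frac{\Gamma(d+1)}{\pi^{d/2}\,\Gamma(\frac d2)}\ .
\end{equation}
These are the known values for unit gauge coupling and $8\pi G_N=1$ \cite{FMMR,LT}.

As a check on the loop terms, take a scalar whose self energy has eigenvalue $g^2\varsigma(E)$ on $V_E$. Our formulae give
\[
\Delta(\Delta-d)=m^2+g^2\varsigma(\Delta)\ ,\qquad
K=\bigl(2\Delta-d-g^2\varsigma'(\Delta)\bigr)\,\cD_0(\Delta).
\]
The resummed propagator has the spectral function $[m^2-E(E-d)+g^2\varsigma(E)]^{-1}$, with $E=\frac d2+i\nu$. Its pole lies at the same $\Delta$. Its residue, relative to that of a free field of dimension $\Delta$, is $Z=(2\Delta-d)/(2\Delta-d-g^2\varsigma')$. This agrees with $1/K=Z\,C_{\Delta,0}$.

\section{Comparison with Strings in AdS$_3$}
\label{sec:ads3}

In AdS$_3$ with NS-NS flux, \eqref{Ksphere} can be tested at finite curvature. Consider a short string state of the bosonic theory at level $k$, with $SL(2,\mathbb R)$ spin $j$ and spectral flow $w$. Its dilatation weight and worldsheet dimension are \cite{MO}
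\begin{equation}
E=2j+n+\bar n+kw\ ,\qquad h=-\frac{2j(j-1)}{k-2}-wE+\text{const},
\end{equation}
where $n,\bar n$ are integers and the constant does not depend on $j$. Varying $E$ with all discrete labels fixed means $dj/dE=\frac12$. Hence
\begin{equation}
-\frac{dh}{dE}=\frac{2j-1+(k-2)w}{k-2}\ .
\end{equation}
The numerator is the factor that relates the worldsheet and boundary two point functions of short strings in \cite{MO}.

In the superstring, $k-2$ is replaced by $k$. We then obtain the factor $2j-1+kw$ used in \cite{GPR} to match the three point functions of chiral operators with the symmetric orbifold. For the unflowed chiral primaries with $\Delta=2j-2$ it equals $\Delta+1$. This is the value of $f(\Delta)$ that \cite{GSV} use in their comparison with \cite{GK}.

\section{Discussion}
\label{sec:disc}

We have expressed the dimensions, two point functions and OPE coefficients of single trace operators in terms of the quadratic and cubic vertices of the 1PI string action. The slope $\p_\Delta h$ of the sphere analysis is a special case of a matrix element of $\p_E\hQ$. In this form the relation extends to arbitrary tensor representations, to conserved and degenerate operators, and to every genus.

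Like the earlier model independent results, ours is conditional. We have derived it from the existence of the 1PI action and from (A1)--(A3), and we have not proved these properties for a particular string background. The higher genus statements are meant for stable superstring vacua, since bosonic loops suffer from the tachyon. We have also not evaluated the torus amplitudes in \eqref{torus} in an example. Short strings in AdS$_3\times S^3\times T^4$ below the long string threshold would be a natural place to do so.

Levels that lie in a continuum, such as that of long strings, are not covered. Levels degenerate with a double trace operator were treated only at leading order. To go further there, and to obtain the anomalous dimensions of generic multi trace operators, one would need an analogue of \eqref{reduction} for the two particle irreducible kernel.

\appendix

\section{Normal Form of the Kinetic Matrix}
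\label{app:normal}

By \eqref{Mfirst}, $M_0=O(g^2)$ and $M_1=-K^{(0)}+O(g^2)$ is invertible. The first equation in \eqref{gamma} can be written as
\[
\gamma=-M_1^{-1}\Bigl(M_0+\sum_{n\geq2}M_n\gamma^n\Bigr).
\]
This determines $\gamma=O(g^2)$ uniquely, one order at a time. The same argument applies to $\tilde\gamma$.

We use the identity $\e^n-\gamma^n=-\sum_{j=0}^{n-1}\e^j\gamma^{n-1-j}(\gamma-\e)$. Together with \eqref{gamma}, it gives
\[
M=R(\e)\,(\gamma-\e)\ ,\qquad R(\e)=-\sum_{n\geq1}\sum_{j=0}^{n-1}\e^jM_n\gamma^{n-1-j}.
\]
Each coefficient of $R$ is a well defined series because $\gamma=O(g^2)$. The term of order zero in $R$ is $K^{(0)}$, so $R^{-1}$ is regular.

For any regular matrix $W=\sum_nW_n\e^n$, define $W_L=\sum_n\tilde\gamma^nW_n$. The same identity shows that $W-W_L$ equals $\tilde\gamma-\e$ times a regular matrix. Conversely, $W_L=0$ for any $W$ of that form, since the sum telescopes. Now $R_L$ is the matrix $K$ of \eqref{Kmatrix}. Hence $R=K+(\tilde\gamma-\e)H$ with $H$ regular, which is the first equation in \eqref{normal}. Taking $(\ )_L$ of that equation and using $M_L=0$ gives
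\[
0=K\gamma-\tilde\gamma K .
\]
Finally, $R^{-1}=K^{-1}-K^{-1}(\tilde\gamma-\e)HR^{-1}$ and $K^{-1}(\tilde\gamma-\e)=(\gamma-\e)K^{-1}$. Therefore
\[
M^{-1}=(\gamma-\e)^{-1}R^{-1}=(\gamma-\e)^{-1}K^{-1}-K^{-1}HR^{-1}.
\]
The last term is regular, which proves the second equation in \eqref{normal}.

\section{The Reduced Pairing of Tensor Modes}
\label{app:int}

The integral in this appendix is of the type that gives the $c$-function in harmonic analysis on $SO(d+1,1)$ \cite{Dobrev}. We evaluate it directly.

With $y=x/x_0$, the AdS measure is $d\log x_0\,d^dy$. Removing the dilatation volume leaves
\[
\cD_\rho(\Delta)=\int d^dy\ (1+y^2)^{-\Delta}\ \xi^*\!\cdot\rho(J)\,\xi\ ,
\]
where the boundary components of $J$ are $J_{\mu\nu}=\delta_{\mu\nu}-2y_\mu y_\nu/(1+y^2)$. The integral converges for $\Delta>d/2$. By Schur's lemma for $O(d)$, it does not depend on the unit vector $\xi$.

Let $\xi_i$ be the unit null vector with components $(1,\mathrm i)/\sqrt2$ in the directions $2i-1$ and $2i$. We choose the highest weight polarization
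\[
\xi=\bigotimes_{k=1}^p(\xi_1\wedge\dots\wedge\xi_k)^{\otimes(\ell_k-\ell_{k+1})}\ ,\qquad \ell_{p+1}=0 ,
\]
with each factor normalized to one. Define $a_k=1+\sum_{\mu>2k}y_\mu^2$. The matrix $\xi_i^*\cdot J\xi_j$ differs from the identity by a matrix of rank one, so
\[
\det_{i,j\leq k}\,(\xi_i^*\cdot J\xi_j)=1-\frac{y_1^2+\dots+y_{2k}^2}{1+y^2}=\frac{a_k}{a_0}\ .
\]
The integrand is therefore $a_0^{-\Delta-\ell_1}\prod_{k=1}^pa_k^{\ell_k-\ell_{k+1}}$.

Only $a_0$ depends on $y_1$ and $y_2$. We integrate over them using
\[
\int d^2y\,(a+y^2)^{-s}=\frac{\pi\,a^{1-s}}{s-1}\ .
\]
This gives a factor $\pi/(\Delta+\ell_1-1)$ and leaves $a_1$ with the exponent $-(\Delta-1)-\ell_2$. What remains is the original integral with $d\to d-2$, $\Delta\to\Delta-1$ and the first row removed. After $p$ such steps,
\[
\cD_\rho=\prod_{i=1}^p\frac{\pi}{\Delta+\ell_i-i}\int d^{d-2p}y\ (1+y^2)^{p-\Delta}
=\frac{\pi^{d/2}\,\Gamma(\Delta-\frac d2)}{\Gamma(\Delta-p)}\prod_{i=1}^p\frac1{\Delta+\ell_i-i}\ .
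\]
Since $\Gamma(\Delta)=\Gamma(\Delta-p)\prod_{i=1}^p(\Delta-i)$, this is \eqref{Drho}.

\end{document}
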